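# A short proof of the classification of the unitary dual of quasi-split $PGSO_8^E$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Luo's classification of the unitary dual of the $p$-adic triality group $PGSO_8^E$, for every cubic field extension and every residual characteristic. Outside one explicit set of points, unitarity depends only on the cuspidal support, so the composition series of the principal series need not be tabulated. The two isolated families, which Luo constructs in the residual spectrum, are shown to be unitary by a count of dimensions.

## 1. Introduction

Let $F$ be a non-archimedean local field of characteristic zero, and let $E/F$ be a cubic field extension, Galois or not. Let $G$ be the group of $F$-points of the adjoint quasi-split group of type $D_4$ attached to $E$.

**Previous work.** Luo [L] determined the unitary dual of $G$, following Muić's treatment of $G_2$ [M]. The result consists of Theorems 3.4, 3.6 and 3.7 and Remark 3 of [L]. (All numbering and comparisons refer to the arXiv version of January 2018.) This is the only proof of the whole classification that I know. It has four parts.

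1. The composition series of all principal series are computed case by case, using Jacquet modules, local coefficients, Whittaker models and $R$-groups.
2. Each family of Hermitian Langlands quotients is examined by deformation.
3. Two isolated families are proved unitary by globalizing characters and taking residues of Eisenstein series.
4. Representations supported on maximal parabolic subgroups are treated using theorems of Shahidi [S2] and Henniart–Lomelí [HL], and an appendix on poles of triple product $L$-functions.

Bernstein blocks with suitable types can also be studied by transferring unitarity to Hecke algebras [BM, BC, Ci]. That transfer is not used here.

**What is new.** The classification is Luo's, apart from the small corrections listed in §6. The contribution is a simpler proof.

- We classify by cuspidal support instead of Langlands data. Part 1 shrinks to one lemma, and part 2 to a short check on the subsystems of the root system $G_2$. The most singular principal series is never decomposed.
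- Part 3 is replaced by computing one signature at the two ends of an interval (§4.4). The whole argument for the principal series is then local.
- In part 4 we use the same two general theorems as Luo, but one paragraph replaces the appendix. Self-duality forces the relevant parameter to be dihedral, so the Galois and non-Galois cases can be treated together.

We do not reprove Luo's tables of composition series, because the classification does not need them.

The tools are classical. Signatures of Jantzen filtrations are due to Vogan [V], and were applied to $p$-adic groups by Barbasch and Moy [BM]. Lemma 1(b) is Rodier's argument [R]. Lemma 2(c) and Lemma 3 are standard, and the non-unitarity statement at the start of §4.5 is due to Casselman [Ca2]. We prove all of these in the form needed.

## 2. Notation and statement

Induction and Jacquet modules are normalized. "Unitary" means unitarizable, and a *constituent* is an irreducible subquotient. Write $N=N_{E/F}$.

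### 2.1. Roots and characters

The relative root system $\Phi$ has type $G_2$, with simple roots $\alpha$ (short) and $\beta$ (long). Normalize
$$(\alpha,\alpha)=\tfrac23,\qquad(\beta,\beta)=2,\qquad(\alpha,\beta)=-1.$$
The Weyl group $W$ is dihedral of order 12. Its reflections are written $w_\gamma$, and its longest element is $w_0=-1$.

Let $B\supset T$ be a Borel subgroup and a maximal torus. We use the coordinates of [L]: $T=E^\times\times F^\times$, with
$$w_\alpha(t_1,t_2)=(t_1^{-1},N(t_1)t_2),\qquad w_\beta(t_1,t_2)=(t_1t_2,t_2^{-1}).$$
The element $w_0$ inverts $T$. The standard maximal parabolic subgroups $P_\alpha,P_\beta$ have Levi factors
$$M_\alpha=(GL_2(E)\times F^\times)/\{(z,Nz)\},\qquad M_\beta=(GL_2(F)\times E^\times)/\{(z,z)\}.$$
In these, $(t_1,t_2)$ is $(\mathrm{diag}(t_1,1),t_2^{-1})$ and $(\mathrm{diag}(t_2,1),t_1^{-1})$ respectively.

For $\nu=3s_1\alpha+s_2\beta$ with $s_i$ real, put $e^\nu(t_1,t_2)=|t_1|_E^{s_1}|t_2|_F^{s_2}$. The square root of the modulus character of $B$ is $e^{\rho_B}$, where $\rho_B=9\alpha+5\beta$. Every character of $T$ is uniquely of the form
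$$\lambda=(\lambda_1,\lambda_2)=\chi e^\nu,\qquad \chi=(\chi_1,\chi_2)\text{ unitary}.$$
We call $\nu$ its *real part*. Put $I(\lambda)=\mathrm{Ind}_B^G\lambda$.

For a simple root $\delta$, the principal series $I^\delta(\lambda)$ of $M_\delta$ is $(\xi_1\times\xi_2)\otimes\kappa$, where
$$(\xi_1,\xi_2,\kappa)=\begin{cases}(\lambda_1,\ \lambda_1^{-1}\cdot(\lambda_2\circ N),\ \lambda_2^{-1})&\text{if }\delta=\alpha,\\ (\lambda_2,\ \lambda_1|_{F^\times}\lambda_2^{-1},\ \lambda_1^{-1})&\text{if }\delta=\beta.\end{cases}\tag{1}$$
Put $\lambda_\delta=\xi_1/\xi_2$, and $\lambda_{w\delta}=(w^{-1}\lambda)_\delta$ for $w\in W$. This is well defined, since the stabilizer $\{1,w_0w_\delta\}$ of $\delta$ preserves $\lambda_\delta$. For every root $\gamma$,
$$\lambda_\gamma=\chi_\gamma|\cdot|^{(\nu,\gamma)},\qquad\text{and}\qquad w_\gamma\lambda=\lambda\iff\lambda_\gamma=1.$$
With $a=(\nu,\alpha)$ and $b=(\nu,\beta)$, the values are as follows.

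| $\gamma$ | $\lambda_\gamma$ | $(\nu,\gamma)$ |
|---|---|---|
| $\alpha$ | $\lambda_1^2\cdot(\lambda_2^{-1}\circ N)$ | $a=2s_1-s_2$ |
| $\beta$ | $\lambda_2^2\,\lambda_1^{-1}\vert_{F^\times}$ | $b=2s_2-3s_1$ |
| $\alpha+\beta$ | $\lambda_1^2\cdot((\lambda_2\lambda_1^{-1}\vert_{F^\times})\circ N)$ | $a+b=s_2-s_1$ |
| $2\alpha+\beta$ | $\lambda_1^{-2}\cdot(\lambda_1\vert_{F^\times}\circ N)$ | $2a+b=s_1$ |
| $3\alpha+\beta$ | $\lambda_1\vert_{F^\times}\lambda_2^{-1}$ | $3a+b=3s_1-s_2$ |
| $3\alpha+2\beta$ | $\lambda_2$ | $3a+2b=s_2$ |

Let $W_\chi$ be the stabilizer of $\chi$, and put
$$\Phi_\chi=\{\gamma:\chi_\gamma=1\}=\{\gamma:w_\gamma\in W_\chi\}.$$
Since $W$ is dihedral, $\Phi_\chi$ is empty or has type $A_1$, $A_1\times A_1$, $A_2$ or $G_2$. If it is nonempty, then $W_\chi$ is its Weyl group. In that case $\chi^2=1$, equivalently $w_0\in W_\chi$, holds exactly for the types $A_1\times A_1$ and $G_2$.

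### 2.2. The classification

Call $\lambda=\chi e^\nu$ **complementary** if $\nu=0$ or one of the following holds.

- **(C1)** For some $\gamma\in\Phi_\chi$, we have $\nu\in\mathbb R\gamma$ and $|(\nu,\gamma)|\le1$.
- **(C2)** $\Phi_\chi$ has type $A_1\times A_1$, and $|(\nu,\gamma)|\le1$ for all $\gamma\in\Phi_\chi$.
- **(C3)** $\Phi_\chi=\Phi$, and the dominant conjugate of $\nu$ satisfies $3a+2b\le1$ or $2a+b\le1\le3a+b$.

Call $\lambda$ **special** if $\Phi_\chi$ has type $A_2$ or $G_2$, and $(\nu,\gamma_1)=(\nu,\gamma_2)=1$ for some basis $\gamma_1,\gamma_2$ of the root system $\Phi_\chi$.

If $\nu\ne0$ is dominant, then $I(\lambda)$ is a standard module, because the unitary principal series of $GL_2$ are irreducible. Write $J(\lambda)$ for its Langlands quotient, and put $J(w\lambda)=J(\lambda)$.

**Theorem A.**

1. *If $\lambda$ is complementary, every constituent of $I(\lambda)$ is unitary.*
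2. *If $\lambda$ is special, $I(\lambda)$ has four constituents. Exactly two are unitary: a square-integrable one, and $J(\lambda)$.*
3. *For every other $\lambda$, no constituent of $I(\lambda)$ is unitary.*

Now let $\delta$ be a simple root and let $\sigma=\rho\otimes\kappa$ be an irreducible unitary supercuspidal representation of $M_\delta$. Here $\kappa$ is a character, and $\rho$ is a representation of $GL_2$ with central character $\omega_\rho$ and Langlands parameter $\tau$. Put
$$I(s,\sigma)=\mathrm{Ind}_{P_\delta}^G(\sigma\otimes e^{s\omega}),\qquad \omega=\begin{cases}3\alpha+2\beta&\text{if }\delta=\alpha,\\6\alpha+3\beta&\text{if }\delta=\beta.\end{cases}$$
This is Shahidi's normalization. We write $\mathrm{Ind}_{E}^{F}$ for induction between Weil groups.

**Theorem B.** *Unless $\rho\simeq\tilde\rho$ and $\kappa^2=1$, no constituent of $I(s,\sigma)$ with $s>0$ is unitary. Suppose that $\rho\simeq\tilde\rho$ and $\kappa^2=1$, and put*

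- *$s_0=\frac12$ if $\omega_\rho=1$;*
- *$s_0=1$ if $\delta=\alpha$ and $\tau=\mathrm{Ind}_{EF'}^E\theta$, for a quadratic extension $F'/F$ and a character $\theta$ trivial on $E^\times$ and on $F'^\times$;*
- *$s_0=1$ if $\delta=\beta$ and $\mathrm{Ind}_E^F1=1\oplus\tau$;*
- *$s_0=0$ otherwise.*

*Then $I(s,\sigma)$ is irreducible and unitary for $0\le s<s_0$, and irreducible and non-unitary for $s>s_0$. At $s=s_0$ it has two inequivalent constituents, both unitary. If $s_0>0$, they are a square-integrable subrepresentation and the Langlands quotient.*

Supercuspidal representations of $G$ and constituents of $I(0,\sigma)$ are unitary. So the two theorems determine the whole unitary dual. In §6 we rewrite Theorem A as Luo's list of Langlands quotients.

## 3. Four lemmas

### 3.1. Standard facts

The *exponents* of a representation $\pi$ are the characters of $T$ occurring in its Jacquet module $r\pi$, counted with multiplicity. We use the following facts from [BZ, Ca1].

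- The constituents of $I(\lambda)$ depend only on the orbit $W\lambda$, and each has an exponent. The exponents of $I(\lambda)$ are the $w\lambda$, for $w\in W$.
- $\mathrm{Hom}_G(\pi,I(\mu))=\mathrm{Hom}_T(r\pi,\mu)$.
- The module $r\tilde\pi$ is dual to the Jacquet module of $\pi$ for the opposite Borel subgroup. Since $w_0$ inverts $T$, the representations $\pi$ and $\tilde\pi$ have the same exponents. The Hermitian dual $\pi^h$ therefore has the complex conjugate exponents.
- A constituent of $I(\lambda)$ is square-integrable if all its exponents have $s_1,s_2>0$.

For a simple root $\delta$, the theory of $GL_2$ gives the following.

- $I^\delta(\lambda)$ is irreducible unless $\lambda_\delta=|\cdot|^{\pm1}$.
- If $\lambda_\delta=|\cdot|$, its constituents are a twisted Steinberg representation, with exponent $\lambda$, and a character, with exponent $w_\delta\lambda$.
- If $\chi_\delta=1$ and $\nu\in\mathbb R\delta$, its constituents are Hermitian. They are unitary exactly when $|(\nu,\delta)|\le1$.

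When $\lambda_\delta=|\cdot|$, let $I_\delta^+(\lambda)$ and $I_\delta^-(\lambda)$ be the representations of $G$ induced from the twisted Steinberg representation and from the character, respectively. Put
$$S=S(\lambda)=\{\gamma\in\Phi:\lambda_\gamma=|\cdot|\}=\{\gamma\in\Phi_\chi:(\nu,\gamma)=1\}.$$
For $\gamma\in S$, fix $u\in W$ with $u\gamma$ simple and set $I^\pm_\gamma(\lambda)=I^\pm_{u\gamma}(u\lambda)$. In the Grothendieck group, $I(\lambda)=I^+_\gamma(\lambda)+I^-_\gamma(\lambda)$. By the geometric lemma,
$$\text{the exponents of }I_\gamma^\pm(\lambda)\text{ are the }w\lambda\text{ with }\pm w\gamma>0.\tag{2}$$

### 3.2. Irreducibility

Call $\lambda$ *regular* if its stabilizer $W_\lambda$ is trivial.

**Lemma 1.**

*(a) If $\nu\neq0$ and $S=\emptyset$, then $I(\lambda)$ is irreducible.*

*(b) Let $\lambda$ be regular. Then $w\lambda$ and $w'\lambda$ are exponents of the same constituent if and only if $w\gamma$ and $w'\gamma$ have the same sign for every $\gamma\in S$. In particular, if $S=\{\gamma\}$, both $I_\gamma^\pm(\lambda)$ are irreducible.*

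*(c) If $\Phi_\chi=\Phi$ and $(a,b)=(1,0)$, both $I_\alpha^\pm(\lambda)$ are irreducible.*

*If $\chi^2=1$, then in all three cases the constituents of $I(\lambda)$ are Hermitian.*

*Proof.* Let $\mu$ be an exponent of a constituent $\pi$, and let $\delta$ be a simple root with $\mu_\delta\ne|\cdot|^{\pm1}$. The Jacquet module of $\pi$ along $P_\delta$ has a constituent with exponent $\mu$. That constituent must be the irreducible representation $I^\delta(\mu)$. Hence:
$$w_\delta\mu\text{ is an exponent of }\pi,\text{ and }\mu\text{ occurs at least twice if }w_\delta\mu=\mu.\tag{3}$$

(a) Take $\nu$ dominant, so that $W_\lambda$ is trivial or generated by one simple reflection. By (3), every constituent has the exponent $\lambda$ with multiplicity at least $|W_\lambda|$. This is its total multiplicity in $I(\lambda)$, so there is only one constituent.

(b) Each exponent occurs once, so "only if" follows from (2). Let $C$ be the dominant chamber. The chambers $w^{-1}C$ with prescribed signs of $w\gamma$, for $\gamma\in S$, fill a convex cone. One can therefore pass between them by crossing only walls of roots outside $\pm S$. Each crossing replaces $w$ by some $w_\delta w$ with $w^{-1}\delta\notin\pm S$, and (3) applies.

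(c) Here $S=\{\alpha,\alpha+\beta\}$ and $W_\lambda=\{1,w_\beta\}$. The six elements $w$ with $w\alpha>0$ are $1$, $w_\beta$, and four elements with $w(\alpha+\beta)<0$. These four give exponents of multiplicity one in $I_\alpha^+(\lambda)$, and the argument of (b) puts them in a single constituent. So if $I^+_\alpha(\lambda)$ is reducible, (3) shows that it has a constituent whose exponents are exactly $\lambda,\lambda$. The same holds for $I^-_\alpha(\lambda)$, with $\lambda^{-1}$ in place of $\lambda$.

Suppose that $X$ is such a constituent, with exponents $\mu,\mu$, where $\mu=\lambda^{\pm1}$. Its Jacquet module along $P_\beta$ is the irreducible representation $I^\beta(\mu)$. So the centre $E^\times\times1$ of $M_\beta$ acts on $rX$ by scalars.

Its Jacquet module along $P_\alpha$, restricted to $SL_2(E)$, is a self-extension of the Steinberg representation or of the trivial representation. Such an extension splits. Indeed, by [Bo] this can be checked on Iwahori-fixed vectors. The two generators of the Iwahori–Hecke algebra satisfy $(x-q_E)(x+1)=0$, so they act by scalars on any self-extension of a one-dimensional module. Thus the diagonal torus of $SL_2(E)$ also acts on $rX$ by scalars.

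These two groups generate $E^\times\times N(E^\times)$, which has finite index in $T$. So the unipotent operators $\mu(t)^{-1}t$ on $rX$ have finite order, and are trivial. Frobenius reciprocity now gives $X\oplus X\subset I(\mu)$. This is impossible, because $\mu$ occurs only twice in $rI(\mu)$.

Finally, let $\chi^2=1$. All exponents are then real-valued, so $\pi^h$ is a constituent of $I(\lambda)$ with the same exponents as $\pi$. In each of the three cases, a constituent is determined by its exponents. ∎

### 3.3. Signatures

Fix a compact open subgroup $K_0$ with $G=BK_0$. Fix a decreasing sequence of open normal subgroups $K_n\subset K_0$ with trivial intersection, and put $d_n(\pi)=\dim\pi^{K_n}$.

Let $\pi$ be irreducible. If $\pi$ is Hermitian, its invariant form is unique up to a real scalar. We then put $\Sigma_n(\pi)=|p-q|$, where $(p,q)$ is the signature of the form on $\pi^{K_n}$. If $\pi$ is not Hermitian, we put $\Sigma_n(\pi)=0$. Thus $\Sigma_n(\pi)=d_n(\pi)$ for all $n$ if $\pi$ is unitary, and $\Sigma_n(\pi)<d_n(\pi)$ for all large $n$ otherwise.

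A *family* is $\pi_t=\mathrm{Ind}_P^G(\sigma\otimes e^{t\xi})$, for $t\in\mathbb R$, where $\sigma$ is an irreducible representation of the Levi factor of $P$ and $e^\xi$ is a positive character of it. Examples are $I(\lambda)$ as $\nu$ moves along any line, and $I^\pm_\gamma(\lambda)$ as $\nu$ moves along the line $(\nu,\gamma)=1$.

**Lemma 2.** *Suppose that $\pi_t$ is irreducible and Hermitian for all $t$ in an open interval $\Omega$.*

*(a) $\Sigma_n(\pi_t)$ is constant on $\Omega$.*

*(b) Let $t_0\in\overline\Omega$, and let $X_1,\dots,X_k$ be the constituents of $\pi_{t_0}$, with multiplicity. Then, for suitable signs depending on $n$,*
$$\Sigma_n(\pi_t)=\sum_i\pm\Sigma_n(X_i)\qquad(t\in\Omega).$$

*(c) If $\pi_t$ is unitary for one $t\in\Omega$, then every constituent of $\pi_t$ is unitary for every $t\in\overline\Omega$.*

*Proof.* Fix $n$ and $t_0\in\overline\Omega$. Restriction to $K_0$ identifies all the $\pi_t^{K_n}$ with one finite-dimensional space $V$, which we may assume nonzero. The Hecke algebra $\mathcal H(G,K_n)$ acts on $V$ by matrices that are analytic in $t$.

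Invariance of a Hermitian form on $V$ is a homogeneous system of real linear equations with analytic coefficients. It has a nonzero solution for each $t\in\Omega$, so its maximal minors vanish identically. Hence it has a nonzero solution $h_t$ that is analytic near $t_0$. For $t\in\Omega\setminus\{t_0\}$ near $t_0$, the form $h_t$ is nonzero and the module $V$ is simple. So $h_t$ is nondegenerate and $|\mathrm{sig}\,h_t|=\Sigma_n(\pi_t)$, where $\mathrm{sig}=p-q$.

Recall the Jantzen filtration [V, §3]. Let $V_j$ be the space of values $v(t_0)$ of analytic vectors $v(t)$ with $h_t(v(t),\cdot)=O((t-t_0)^j)$. The $V_j$ are submodules at $t=t_0$, and the limit of $(t-t_0)^{-j}h_t$ is a nondegenerate invariant form on $V_j/V_{j+1}$. Diagonalizing $h_t$ over the ring of analytic germs, with entries $\pm(t-t_0)^j$, gives
$$\mathrm{sig}\,h_t=\sum_j\mathrm{sgn}(t-t_0)^j\ \mathrm{sig}(V_j/V_{j+1}).$$

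Next, let $Z$ be any finite-dimensional module with a nondegenerate invariant form. We claim that $\mathrm{sig}\,Z$ is a signed sum of the numbers $\Sigma$ of its composition factors, where $\Sigma$ is defined for simple modules as it was for representations. Choose a simple submodule $Y$. If the form is nonzero on $Y$, then $Z=Y\oplus Y^\perp$. Otherwise $\mathrm{sig}\,Z=\mathrm{sig}(Y^\perp/Y)$, and we give opposite signs to the discarded factors $Y$ and $Z/Y^\perp\simeq Y^h$. The claim follows by induction on the length.

The composition factors of $V$ at $t_0$ are the nonzero modules $X_i^{K_n}$, and such a module is Hermitian exactly when $X_i$ is. This proves the formula in (b) for $t$ near $t_0$.

For $t_0\in\Omega$, the formula says that $\Sigma_n(\pi_t)$ is locally constant. This gives (a), and then (b). Part (c) follows from (b), since $d_n(\pi_t)=\sum d_n(X_i)$ and $\Sigma_n\le d_n$. ∎

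### 3.4. Two tests

**Lemma 3.** *Let $\gamma\in\Phi_\chi$ and $\nu\in\mathbb R\gamma$. If $|(\nu,\gamma)|\le1$, all constituents of $I(\lambda)$ are unitary. If $|(\nu,\gamma)|>1$ and $I(\lambda)$ is irreducible, then $I(\lambda)$ is Hermitian and not unitary.*

*Proof.* We may assume that $\gamma$ is simple. The first assertion follows by unitary induction from $M_\gamma$.

In the second case, $I^\gamma(\lambda)$ has an indefinite invariant form. It induces the invariant form $\int_{K_0}\langle f(k),f'(k)\rangle\,dk$ on $I(\lambda)$. Given $v\in I^\gamma(\lambda)$ and large $n$, there is a $K_n$-fixed function $f$ supported on $P_\gamma K_n$ with $f(1)=v$. Then $\langle f,f\rangle$ is a positive multiple of $\langle v,v\rangle$. So the induced form is indefinite. ∎

**Lemma 4.** *Let $\pi$ be irreducible, unitary and not one-dimensional. Then every exponent of $\pi$ satisfies $s_1>-3$ and $s_2>-5$.*

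*Proof.* By the Howe–Moore theorem [HM], the matrix coefficients of $\pi$ vanish at infinity. Let $z=(\varpi,1)$ or $(1,\varpi)$, where $\varpi$ is a uniformizer of $F$. Let $e$ be the projector onto the vectors fixed by a sufficiently small compact open subgroup with an Iwahori factorization. Then
$$(e\pi(z)e)^m=e\pi(z^m)e\longrightarrow0.$$
By Jacquet's lemma [Ca1, §§3.3, 4.1], the number $(e^{\rho_B}\mu)(z)$ is an eigenvalue of $e\pi(z)e$ for every exponent $\mu$. So it has absolute value less than 1, which is the assertion. ∎

In particular, suppose that $\pi_t$ is irreducible and has exponents with real parts $\nu_0+t\xi$ and $\nu_0-t\xi$, where $\xi\neq0$. Then $\pi_t$ is not unitary for large $t$.

## 4. Proof of Theorem A

The case $\nu=0$ is unitary induction, so let $\nu\ne0$. If $I(\lambda)$ has a Hermitian constituent, then $\bar\lambda\in W\lambda$. Equivalently, some $w\in W_\chi$ sends $\nu$ to $-\nu$. Such a $w$ is $w_0$ or a reflection. Hence
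$$\chi^2=1,\qquad\text{or}\qquad\nu\in\mathbb R\gamma\ \text{ for some }\gamma\in\Phi_\chi.\tag{4}$$
Complementary and special characters with $\nu\neq0$ also satisfy (4). So we may assume (4).

Suppose that $\lambda$ is special. Then it is regular and $S=\{\gamma_1,\gamma_2\}$. By Lemma 1(b), there are four constituents
$$\pi_{++},\quad\pi_{+-},\quad\pi_{-+},\quad\pi_{--},$$
labelled by the signs of $(w\gamma_1,w\gamma_2)$ on their exponents $w\lambda$. Since $\nu$ is a positive combination of $\gamma_1$ and $\gamma_2$, all exponents of $\pi_{++}$ have $s_1,s_2>0$. So $\pi_{++}$ is square-integrable.

When $\nu$ is dominant, the contragredient of $J(\lambda)$ embeds in $I(\lambda^{-1})$, so $J(\lambda)$ has the exponent $w_0\lambda$. Thus $J(\lambda)=\pi_{--}$. For part 2 of the theorem, it remains to show that $\pi_{--}$ is unitary and that $\pi_{+-}$ and $\pi_{-+}$ are not.

We now go through the five types of $\Phi_\chi$.

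### 4.1. $\Phi_\chi$ is empty

By (4), $\chi^2=1$. By Lemma 1, $I(\chi e^{t\nu})$ is irreducible and Hermitian for all $t>0$. It has exponents with real parts $\pm t\nu$. By Lemmas 4 and 2(c), it is never unitary.

### 4.2. Type $A_1$

By (4), $\nu\in\mathbb R\gamma$, where $\Phi_\chi=\{\pm\gamma\}$. If $|(\nu,\gamma)|>1$, then $S=\emptyset$. Lemmas 1(a) and 3 give the theorem.

### 4.3. Type $A_1\times A_1$

Write $\Phi_\chi=\{\pm\gamma,\pm\gamma'\}$, and put $x=(\nu,\gamma)$ and $y=(\nu,\gamma')$. On the open square $|x|,|y|<1$ with the origin removed, $I(\lambda)$ is irreducible and Hermitian. It is unitary at $(\frac12,0)$ by Lemma 3. By Lemma 2(c), all constituents are unitary on the closed square.

Outside the square we may assume that $x>1$ and $y\ge0$. Fix $y$ and let $x$ range over $(1,\infty)$. By Lemma 1, the constituents are $I(\lambda)$ if $y\ne1$, and $I^\pm_{\gamma'}(\lambda)$ if $y=1$, and they are Hermitian. Since $w_\gamma\gamma'=\gamma'$, each has a pair of exponents $w\lambda$ and $ww_\gamma\lambda$. By Lemmas 4 and 2(c), none is unitary.

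### 4.4. Type $A_2$: the isolated representations

By (4), $\nu$ is a positive multiple of a root $\gamma=\gamma_1+\gamma_2$, where $\gamma_1,\gamma_2$ is a basis of $\Phi_\chi$. Write $\lambda(t)$ for the character on this ray with $(\nu,\gamma_1)=(\nu,\gamma_2)=t$, and put $\pi_t=I(\lambda(t))$.

For $t>0$, the character $\lambda(t)$ is regular, and $S=\emptyset$ unless $t=\frac12$ or $t=1$. By Lemma 3, all constituents are unitary for $t\le\frac12$. For $t>\frac12$ and $t\ne1$, the representation $\pi_t$ is irreducible, Hermitian and not unitary.

Only the special point $t=1$ remains. We have $\bar\lambda=w_0w_\gamma\lambda$, and $w_0w_\gamma$ exchanges $\gamma_1$ and $\gamma_2$. Therefore
$$\pi_{+-}^h=\pi_{-+}.$$
So these two representations are not Hermitian, and they have the same $d_n$.

We now prove that $\pi_{--}$ is unitary. Take $n$ large, and put $d^\pm=d_n(I_\gamma^\pm(\lambda(\frac12)))$. Let $P=P_\delta$, where $\delta$ is the simple root of the same length as $\gamma$. Then
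$$d^-=|P\backslash G/K_n|,\qquad d^++d^-=|B\backslash G/K_n|.$$
Also $d^+>d^-$, because $d^+/d^-$ is the dimension of the space of $(P\cap K_n)$-fixed vectors in a twisted Steinberg representation.

Since $\gamma_1$ has the same length as $\gamma$, the same counts give $d_n(I_{\gamma_1}^\pm(\lambda(1)))=d^\pm$. By (2), this says
$$d_n(\pi_{++})+d_n(\pi_{+-})=d^+,\qquad d_n(\pi_{-+})+d_n(\pi_{--})=d^-.$$
Subtracting,
$$d_n(\pi_{++})-d_n(\pi_{--})=d^+-d^->0.\tag{5}$$

Let $\Sigma$ be the constant value of $\Sigma_n(\pi_t)$ on $\frac12<t<1$. We compute it at both ends, using Lemma 2(b).

At $t=\frac12$, the constituents are the two unitary representations $I_\gamma^\pm$. So $\Sigma=\pm d^+\pm d^-$. Since $\pi_t$ is not unitary, $0\le\Sigma<d^++d^-$. Hence $\Sigma=d^+-d^-$.

At $t=1$, the two non-Hermitian constituents contribute zero, and $\pi_{++}$ is unitary. Using (5), we get
$$d_n(\pi_{++})-d_n(\pi_{--})=\Sigma=\pm d_n(\pi_{++})\pm\Sigma_n(\pi_{--}).$$
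Since $\Sigma_n(\pi_{--})\le d_n(\pi_{--})<d_n(\pi_{++})$, the first sign on the right is $+$. It follows that
$$\Sigma_n(\pi_{--})=d_n(\pi_{--})$$
for all large $n$. So $\pi_{--}$ is unitary.

### 4.5. Type $G_2$

Here $\chi$ is $W$-invariant. Take $\nu$ dominant, so that $a,b\ge0$.

**The special point** is $(a,b)=(1,1)$, that is, $\nu=\rho_B$. The conditions $\chi_\alpha=\chi_\beta=1$ say that $\chi$ is trivial on the image of the maximal torus of the simply connected cover. So $\chi$ extends to a unitary character of $G$. This character is a quotient of $I(\lambda)$, so it is $\pi_{--}$.

The constituents $\pi_{+-}$ and $\pi_{-+}$ have five exponents each, so they are not one-dimensional. One has an exponent with real part $-w_\alpha\rho_B=-6\alpha-5\beta$, where $s_2=-5$. The other has an exponent with real part $-w_\beta\rho_B=-9\alpha-4\beta$, where $s_1=-3$. By Lemma 4, neither is unitary.

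**The part $a+b<1$, and the point $(0,1)$.** On each of the following convex subsets of the quadrant we have $S=\emptyset$. By Lemmas 1 and 2(c), unitarity of $I(\lambda)$ can be tested at one point of the subset. Each test point lies on a root line, so Lemma 3 decides.

| Region | Test point $(a,b)$ | $\gamma$ with $\nu\in\mathbb R\gamma$ | $(\nu,\gamma)$ | Unitary? |
|---|---|---|---|---|
| $0<3a+2b<1$ | $(0,\frac14)$ | $3\alpha+2\beta$ | $\frac12$ | yes |
| $3a+b<1<3a+2b$ | $(0,\frac34)$ | $3\alpha+2\beta$ | $\frac32$ | no |
| $2a+b<1<3a+b$ | $(\frac25,0)$ | $2\alpha+\beta$ | $\frac45$ | yes |
| $a+b<1<2a+b$ | $(\frac34,0)$ | $2\alpha+\beta$ | $\frac32$ | no |

By Lemma 2(c), all constituents are unitary on the closures of the first and third regions. These closures form the set (C3). Together with the other two regions, they cover the part $a+b<1$ and the point $(0,1)$.

**The rest.** Suppose that $a+b\ge1$ and $(a,b)\ne(0,1),(1,1)$. Then $2a+b>1$, so $S\subset\{\alpha,\beta,\alpha+\beta\}$. We move $\nu$ in a straight line to $\rho_B$.

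- If $S=\emptyset$, then $S$ stays empty until $\rho_B$ is reached. So $I(\lambda)$ stays irreducible.
- If $b=1$, then $\nu$ lies on the half-line $b=1$, $a>0$. For $a\ne1$ on this half-line, $\lambda$ is regular and $S=\{\beta\}$. So both $I_\beta^\pm(\lambda)$ are irreducible.
- If $a=1$ or $a+b=1$, we may assume that $\nu$ lies on the half-line $a=1$, $b>-1$, after applying $w_\beta$ in the second case. There the positive roots take the values $1,\ b,\ 1+b,\ 2+b,\ 3+b,\ 3+2b$. So both $I_\alpha^\pm(\lambda)$ are irreducible for $b\ne1$. This follows from Lemma 1(b) if $b\ne0$, and from Lemma 1(c) if $b=0$.

Thus every constituent of $I(\lambda)$ lies in a family that is irreducible and Hermitian on an open interval with endpoint $\rho_B$. At that endpoint the family is $I$, $I_\alpha^\pm$ or $I_\beta^\pm$. By (2), each of these contains $\pi_{+-}$ or $\pi_{-+}$. By Lemma 2(c), the constituent is not unitary.

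This proves Theorem A. ∎

## 5. Proof of Theorem B

A representative of $w_0$ normalizes $M_\delta$. Conjugation by it and the transpose-inverse map both invert $T$, so they differ by conjugation by an element of $T$. For $GL_2$, transpose-inverse takes an irreducible representation to its contragredient. Hence $w_0\sigma\simeq\tilde\sigma$.

By uniqueness of cuspidal support, $I(s,\sigma)$ with $s>0$ can have a Hermitian constituent only if $w_0\sigma\simeq\sigma$. This means that $\rho\simeq\tilde\rho$ and $\kappa^2=1$, which we assume from now on.

We use two general theorems. Let $r_1\oplus r_2\oplus\cdots$ be the usual grading of the adjoint representation of ${}^LM_\delta$ on the dual nilradical.

> **Shahidi** [S2, Corollary 7.6 and Theorem 8.1]. Let $\sigma$ be a generic unitary supercuspidal representation of a maximal Levi subgroup of a quasi-split $p$-adic group, fixed by the nontrivial element of the relative Weyl group. At most one of $L(s,\sigma,r_1)$ and $L(s,\sigma,r_2)$ has a pole at $0$. Put $s_0=1/i$ if $L(s,\sigma,r_i)$ has a pole, and $s_0=0$ if neither has. For $s\ge0$, the representation $I(s,\sigma)$ is reducible exactly at $s_0$. It is unitary for $s<s_0$ and non-unitary for $s>s_0$. If $s_0>0$, then $I(s_0,\sigma)$ has a square-integrable subrepresentation and a unitary Langlands quotient.

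> **Henniart–Lomelí** [HL, Theorem 1.1]. For generic representations of products of groups $GL_1$ and $GL_2$ over finite extensions of $F$, the Langlands–Shahidi $\gamma$-factors equal the corresponding factors of the Langlands parameter.

By Frobenius reciprocity and the geometric lemma, the length of $I(s,\sigma)$ and the dimension of its endomorphism algebra are at most 2. So a reducible $I(0,\sigma)$ has two inequivalent summands. It remains only to compute $s_0$.

The local factors are unchanged on pulling back to the simply connected cover of $G$. Its two maximal Levi subgroups are
$$\{g\in GL_2(E):\det g\in F^\times\}\quad\text{and}\quad\{(g,x)\in GL_2(F)\times E^\times:\det g=Nx\}.$$
They map to $M_\alpha$ and $M_\beta$ through the product groups of §2.1, by $g\mapsto(g,\det g)$ and $(g,x)\mapsto(g,x^{-2}Nx)$. So the second theorem applies. As $\sigma$ is unitary supercuspidal, the $\gamma$-factors determine the $L$-factors. Hence $L(s,\sigma,r_i)$ has a pole at $0$ exactly when the corresponding representation $R_i$ of the Weil group $W_F$ has a nonzero fixed vector.

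The representations $r_i$ are listed in [S1]. In our coordinates, with $\mathrm{As}$ denoting tensor induction from $W_E$ to $W_F$, they give:

| | $R_1$ | $R_2$ |
|---|---|---|
| $\delta=\alpha$ | $\mathrm{As}(\tau)\otimes\kappa$ | $\kappa^{-1}$ |
| $\delta=\beta$ | $\mathrm{Ind}_E^F(\kappa^{-2}\otimes\tilde\tau\vert_{W_E})$ | $\mathrm{Ind}_E^F(\kappa^2\cdot(\omega_\rho\circ N))$ |

To check the twists, substitute $\tau=\xi_1\oplus\xi_2$ from (1). Then $R_i$ becomes the sum of the characters $\lambda_\gamma$, induced to $W_F$ when $\gamma$ is short. The sum is over the roots $\gamma$ in which the simple root other than $\delta$ has coefficient $i$, as required.

A quadratic character of $F^\times$ that is trivial on $N(E^\times)$ is trivial. For $\delta=\alpha$ we have $\omega_\rho=\kappa\circ N$. So in both rows, $R_2$ has a fixed vector exactly when $\omega_\rho=1$. This is the case $s_0=\frac12$.

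For $\delta=\beta$, the representation $R_1$ has a fixed vector exactly when $\tau^{W_E}\ne0$. By Frobenius reciprocity, this means that $\mathrm{Ind}_E^F1=1\oplus\tau$.

Finally, let $\delta=\alpha$ and $\omega_\rho\ne1$. Then $\kappa$ is the quadratic character of an extension $F'/F$, and $\det\tau=\kappa\circ N$ is the quadratic character of $E'/E$, where $E'=EF'$. Self-duality gives $\tau\simeq\tau\otimes\det\tau$, so
$$\tau=\mathrm{Ind}_{E'}^E\theta$$
for some character $\theta$. The determinant formula for induced representations gives $\theta|_{E^\times}=1$. Thus $\tau|_{W_{E'}}=\theta\oplus\theta^{-1}$, and $\theta^2\ne1$ because $\tau$ is irreducible. The same formula shows that the field $F'$ in the statement of Theorem B can only be this one.

Put $\theta_0=\theta|_{F'^\times}$ and $\psi=\theta^{-2}\cdot(\theta_0\circ N_{E'/F'})$. Let $e_\pm$ be eigenvectors for $\theta^{\pm1}$. Grouping the eight tensors $e_\pm\otimes e_\pm\otimes e_\pm$ by the number of minus signs gives
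$$\mathrm{As}(\tau)|_{W_{F'}}=\theta_0\oplus\mathrm{Ind}_{E'}^{F'}\psi\oplus\mathrm{Ind}_{E'}^{F'}\psi^{-1}\oplus\theta_0^{-1}.$$
Since $\psi|_{F'^\times}=\theta_0$, there is no fixed vector unless $\theta_0=1$. If $\theta_0=1$, the lines through $e_+^{\otimes3}$ and $e_-^{\otimes3}$ are fixed pointwise by $W_{F'}$ and exchanged by $W_F\setminus W_{F'}$. They span $1\oplus\kappa$, so $R_1=\mathrm{As}(\tau)\otimes\kappa$ has a fixed vector. Hence $s_0=1$ exactly when $\theta|_{F'^\times}=1$. ∎

## 6. Consequences, and comparison with Luo's list

**Corollary** ([L, Corollary 3.8]). *The Aubert involution preserves the unitary dual of $G$.*

*Proof.* The involution preserves cuspidal support, and it replaces each exponent $\mu$ by $w_0\mu$ [A]. By Theorems A and B, unitarity depends only on the cuspidal support, except at special $\lambda$. There the involution exchanges $\pi_{++}$ and $\pi_{--}$. ∎

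To recover the list of Langlands quotients, put $\eta=\chi_1|_{F^\times}$. Let $\mathcal X$ be the group of characters of $E^\times/F^\times E^{\times2}$. The table in §2.1 gives the following.

- $3\alpha+2\beta\in\Phi_\chi$ if and only if $\chi_2=1$, and $2\alpha+\beta\in\Phi_\chi$ if and only if $\chi_1\in\mathcal X$.
- Let $\chi^2=1$. Then $\Phi_\chi$ is a union of orthogonal pairs and their negatives. It contains $\{\alpha,3\alpha+2\beta\}$, $\{\beta,2\alpha+\beta\}$ or $\{\alpha+\beta,3\alpha+\beta\}$ exactly when $\chi_2=1$, $\eta=1$ or $\eta=\chi_2$, respectively.
- $\Phi_\chi$ is the set of long roots if and only if $\chi_2=\eta=1$ and $\chi_1^2\ne1$.
- $\Phi_\chi$ is the set of short roots if and only if $\chi_1\in\mathcal X$, $\chi_2\circ N=1$ and $\chi_2\ne1$.

Substituting these in Theorem A gives all the non-tempered unitary representations supported on $B$. Throughout, $s>0$.

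**Steinberg data** ([L, 3.4(i), (ii)]). These Langlands quotients are never $\pi_{++}$ or $\pi_{--}$, so they are unitary exactly when $\lambda$ is complementary.

- The Langlands quotient of $I_\alpha^+(\lambda)$, with $(s_1,s_2)=(s+\frac12,2s)$, is unitary if and only if $\chi_1^2=1$, $\chi_2=1$ and $s\le\frac12$.
- The Langlands quotient of $I_\beta^+(\lambda)$, with $(s_1,s_2)=(\frac23s,s+\frac12)$, is unitary if and only if $\chi_1\in\mathcal X$, $\chi_2^2=1$ and $s\le\frac32$.

When $\Phi_\chi=\Phi$, the first segment is conjugate to the edge $2a+b=1$ of (C3). The second folds onto the edges $3a+2b=1$ and $3a+b=1$.

**The wall $(s_1,s_2)=(s,2s)$** ([L, 3.4(iii), (iv)]). Here $J(\lambda)$ is unitary exactly in these cases:

- $\chi_2=1$ and $s\le\frac12$;
- $\chi_2=\eta=1$ and $s=1$;
- $\chi^2=1$, $\chi_2\ne1$, $\eta\in\{1,\chi_2\}$ and $s\le1$.

**The wall $(s_1,s_2)=(\frac23s,s)$** ([L, 3.4(v), (vi)]). Here $J(\lambda)$ is unitary exactly in these cases:

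- $\chi_1\in\mathcal X$ and $s\le\frac32$;
- $\chi_1\in\mathcal X$, $\chi_2\circ N=1$, $\chi_2\ne1$ and $s=3$;
- $\chi^2=1$, $\eta\ne1$, $\chi_2\in\{1,\eta\}$ and $s\le1$.

**The open chamber** ([L, 3.6]). Here $J(\lambda)$ is unitary exactly when $\chi^2=1$ and one of the following holds:

- $\eta=\chi_2=1$, and either $s_2\le1$, or $s_1\le1\le3s_1-s_2$, or $(s_1,s_2)=(3,5)$;
- $\eta=1\ne\chi_2$ and $s_1\le1$;
- $\chi_2=1\ne\eta$ and $s_2\le1$;
- $\eta=\chi_2\ne1$ and $3s_1-s_2\le1$.

Theorem B corresponds to [L, Theorem 3.7 and Remark 3]. The family in that remark is the case where $EF'/F$ is not Galois.

Our statements differ from those of the arXiv version of [L] in three ways.

1. The group $\mathcal X$ is trivial in odd residual characteristic, but has order $4^{[F:\mathbb Q_2]}$ in residual characteristic 2. Its elements give characters of $G$ (§4.5), and the unitary dual is stable under twisting by them. So conditions such as "$\chi_1=1$" in [L] must be read modulo $\mathcal X$.
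2. The inequality $s_2-s_1\le1$ in [L, Theorem 3.6(i)] should be $s_1\le1$, as in parts (i3) and (i4) of the proof given there.
3. In Theorem B the necessary condition $\kappa^2=1$ is explicit, and the dihedral condition is stated over $EF'$ itself instead of over its Galois closure.
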